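\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}

\title{LATEs without Compliance Restrictions:\\ An Alternating Design for Multi-Arm RCTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With three or more arms, a conventional randomized experiment with noncompliance generally fails to identify the effect of one arm against another. We give a design that needs neither monotonicity nor a model of choice. The assignment switches between two arms whenever the subject accepts it, and treatment begins at a random round, in the arm she chose last. With $T$ rounds, compliance rate $c$, and outcomes in $[0,1]$, a per-protocol comparison lies within $1/(2cT)$ of a convex average of margin-specific effects, however subjects choose. With an unbounded horizon, the effect for a group defined by its choices is point identified if and only if its members choose both arms infinitely often. With a finite horizon, we find the exact worst-case precision for every choice process, and we show that alternation is exactly minimax among all sequential designs. If preferences are fixed, two rounds give point identification, and any positive reward can replace enforcement.
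\end{abstract}

\section{Introduction}

A multi-arm randomized controlled trial (RCT) is usually run to learn how one program compares with another. Noncompliance obstructs that comparison. Job seekers enter counseling programs to which they were not assigned \citep{bcg}, and controls obtain training or preschool elsewhere \citep{hhsk,kw}. With two arms, monotonicity rescues a local average treatment effect (LATE) \citep{ia}. With three, those who accept one arm and those who accept another can differ in ways that the data do not reveal.

\citet[Theorem~2]{kaji} shows how severe the problem is. No nontrivial effect of one arm against another is identified for any group, even when the restrictions of \citet{ai}, \citet{hp}, and \citet{bht} hold together. His remedy is to ask for a preferred arm and confine treatment to that arm or the assigned one. Confinement must be enforced, or else assumed of subjects whose preferences stay fixed after the survey.

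Our first question is whether an experiment can deliver margin-specific effects without restricting how subjects respond to assignment. It can, if assignments may be changed before treatment begins. To compare arms $t$ and $s$, offer $t$ until the subject accepts it, then $s$ until she accepts it, and so on. Stop at a secret random round and give her whatever she has just chosen. She may learn, strategize, defy the assignment, or leave for a third arm. Still, her acceptances of $t$ and of $s$ differ in number by at most one. She is therefore almost equally likely to be stopped at either, so the two per-protocol samples describe almost the same people. Theorem~\ref{thm:design} bounds the remaining bias by $1/(2cT)$ and gives a finite-sample confidence interval. The bound does not depend on the number of arms.

Our second question is what exactly such experiments identify. Theorem~\ref{thm:recurrent} gives a necessary and sufficient condition: the group must return to both arms infinitely often. For subjects with a fixed compliance function, these are the usual compliers. For a finite horizon, Theorem~\ref{thm:finite} computes the narrowest bounds that can be guaranteed for any group, at every distribution of choices. The answer is one observable exit probability. With two arms it is zero as soon as some subjects switch.

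Our third question is whether another protocol could do better. Suppose a share $\pi$ of subjects would accept at least $J$ alternating assignments. Theorem~\ref{thm:minimax} shows that the best guaranteed width of an identified set, over all sequential designs and all groups, is the root $h$ of
\[
(1-h)^{J-1}(1-h/2)=\pi,
\]
which is about $\log(1/\pi)/J$. Alternation attains it. Theorem~\ref{thm:all} obtains at most twice this width for all pairs of arms in one common group, even if the earlier rounds affect outcomes. In the choice model of \citet{kaji}, Proposition~\ref{prop:choice} gives point identification from two rounds and decomposes every intent-to-treat effect into its margins.

In experiments that record one choice per subject, \citet{goff} and \citet{nps} characterize the restrictions on selection that identification requires. Existing margin-specific results supply them through known fallback options \citep{klm} or through continuous instruments with further structure \citep{ls,mountjoy}. Relaxations of binary monotonicity substitute other conditions \citep{dc,cb}. \citet{cps} and \citet{chavez} design incentives for a binary treatment within a model of choice. We escape the necessity results by recording several choices before a single treatment. This also distinguishes our design from crossover experiments \citep{ity} and dynamic LATEs \citep{ss}, in which treatment is delivered repeatedly.

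Several ingredients come from elsewhere. Clinical trials use run-in periods to screen out noncompliers \citep{pbs}. Hiding the decisive round is the device by which \citet{mns} attain the order-$1/T$ bias bound of \citet{cleve} for coin tossing with aborts. Our counting of switches follows the upcrossing inequalities for martingales \citep{dubins}, and we bound missing outcomes as in \citet{manski}. Panels with feedback have a related moment structure. There, average effects can fail to be identified \citep{chamberlain,bonhomme}, and bounds can shrink with the length of the panel \citep{cfhn}. Those models observe an outcome in every period, whereas we observe one. To our knowledge, the design, the characterization of identified groups, and the exact widths are new.

The approach has limits. It needs an interval between choosing an arm and starting it. Subjects who back out after the final round add an observable error that no design can remove in general. With three arms, finitely many rounds, and unrestricted behavior, we obtain bounds and prove that point identification can fail. Like other LATEs, our effects concern groups determined by the design.

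Section~\ref{sec:setup} sets up the problem and Section~\ref{sec:design} presents the design. Sections~\ref{sec:identify} and~\ref{sec:optimal} treat identification and optimality, and Section~\ref{sec:choice} turns to rational choice and feasibility. Proofs are collected in the appendices.

\section{Multi-arm experiments with reassignment}\label{sec:setup}

The arms are $\K=\{1,\ldots,K\}$, with $K\ge2$. Enrollment proceeds in rounds. In round $k$ the administrator assigns $Z_k\in\K$ and the subject chooses $D_k\in\K$. She \emph{accepts} if $D_k=Z_k$. The administrator then either starts treatment or opens another round. Let $F$ be the final round. No treatment is delivered earlier. The researcher observes $F$, the assignments and choices up to $F$, and one outcome $Y$. A conventional RCT has $F=1$. We omit subject indices.

\begin{assumption}[SUTVA, exclusion, and consistency]\label{as:outcomes}
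Each subject has a \emph{response rule} $R:\bigcup_{k\ge1}\K^k\to\K$ and potential outcomes $\mathbf Y=(Y_1,\ldots,Y_K)\in[0,1]^K$ such that
\[
D_k=R(Z_1,\ldots,Z_k),\qquad Y=Y_{D_F}.
\]
\end{assumption}

\begin{assumption}[Sequential randomization]\label{as:random}
Each assignment and each stopping decision is drawn from a known distribution that depends only on the assignments and choices so far. The randomizing device is independent of $(R,\mathbf Y)$, and $F$ is finite almost surely.
\end{assumption}

We maintain both assumptions unless stated otherwise. A \emph{design} is a protocol satisfying Assumption~\ref{as:random}, and a \emph{population} is any joint law of $(R,\mathbf Y)$. Response rules are unrestricted. They absorb random shocks, learning, and strategic reactions to the announced protocol, and they may be arbitrarily related to outcomes. The choice $D_k$ cannot depend on whether round $k$ turns out to be final, because that can be decided afterward. Unbounded outcomes can be studied through $\ind{Y\le y}$.

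\subsection{Groups and margin-specific effects}

Fix arms $t\ne s$. A \emph{group} is a bounded measurable weight $g=g(R)\ge0$ with $\E[g]>0$. Its margin-specific effect is
\[
\tau_g=\frac{\E[g\,(Y_t-Y_s)]}{\E[g]}.
\]
We write $\tau_A$ when $g$ indicates an event $A$. Two populations are \emph{observationally equivalent} under a design if they generate the same distribution of data. The identified set of $\tau_g$ collects its values over observationally equivalent populations, and its \emph{width} is the diameter of that set. The effect is \emph{identified} if its width is zero at every population where it is defined.

\subsection{Scripted designs}

A \emph{script} specifies each assignment as a function of the earlier choices. A \emph{scripted design} with horizon $T\le\infty$ follows a script and draws $F\le T$ secretly and independently, with $p_k=P(F=k)>0$ for every round $k\le T$. Each subject then has a \emph{path} $\mathbf D=(D_k)_{k\le T}$, of which the experiment reveals an initial segment.

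For a finite \emph{history} $x=(x_1,\ldots,x_k)$, let $[x]$ be the event that the path begins with $x$. For every Borel set $B$,
\begin{equation}\label{eq:data}
P(F=k,\ [x],\ Y\in B)=p_k\,P([x],\ Y_{x_k}\in B).
\end{equation}
The data thus reveal precisely the measures $P([x],\,Y_{x_k}\in\cdot\,)$. Each history shows the outcome under the arm with which it ends.

\section{An alternating experimental design}\label{sec:design}

\subsection{The protocol}

Fix a finite horizon $T$. The \emph{alternating design} has three steps.
\begin{enumerate}
\item Select the first assignment from $\{t,s\}$ by a fair coin. Draw $F$ uniformly from $\{1,\ldots,T\}$ and keep it secret.
\item In each round, let the subject choose any of the $K$ arms. If she accepts, switch the next assignment to the other member of $\{t,s\}$. Otherwise repeat the assignment.
\item After round $F$, start the arm she has just chosen.
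\end{enumerate}
The coin selects one of two scripts. Let $N^a$ be the number of assignments she would accept in $T$ rounds under the script that starts with $a\in\{t,s\}$. Our target group has weight
\[
g=(N^t+N^s)/2.
\]
A subject who always complies has weight $T$, and one who never accepts has weight zero.

\subsection{The per-protocol comparison}

Define
\[
W=\ind{D_F=Z_F},\qquad
U=W\,(2Y-1)\,\bigl(\ind{Z_F=t}-\ind{Z_F=s}\bigr).
\]
The compliance rate is $c=\E[W]$. The \emph{per-protocol comparison} is $\beta=\E[U]/c$. If final-round accepters divide equally between the two arms, $\beta$ is the difference of their mean outcomes. It uses no outcomes of those who refuse in the final round.

\begin{theorem}[LATE without compliance restrictions]\label{thm:design}
Under the alternating design, every population with $c>0$ satisfies
\begin{equation}\label{eq:bias}
|\beta-\tau_g|\le\frac1{2cT}.
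\end{equation}
Let $\bar U$ and $\bar W$ be averages over $n$ independent subjects, and let $0<\alpha<1$. The interval
\begin{equation}\label{eq:ci}
\frac{\bar U}{\bar W}\ \pm\ \frac1{\bar W}\left(\frac1{2T}+\sqrt{\frac{2\log(2/\alpha)}n}\right),
\end{equation}
read as $[-1,1]$ if $\bar W=0$, contains $\tau_g$ with probability at least $1-\alpha$.
\end{theorem}

In a conventional RCT, a subject who accepts $t$ and refuses $s$ enters one per-protocol sample with full weight and never enters the other. Under alternation she can accept $t$ only once without accepting $s$, so her unmatched weight is of order $1/T$. The sampling term in \eqref{eq:ci} does not grow with $T$. Additional rounds therefore reduce bias at no cost in precision, provided the compliance rate holds up.

\begin{remark}[Backing out]\label{rem:back}
Suppose a subject may abandon her last choice after learning that it was final. Let $\rho$ be the observed share of final-round accepters who do so, and set $U=0$ for them. Since $|U|\le1$, this changes $\E[U]$ by at most $c\rho$ relative to its value had they stayed. Hence \eqref{eq:bias} holds with $1/(2cT)+\rho$ on the right, whatever their reasons.
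\end{remark}

\section{What repeated choices identify}\label{sec:identify}

\subsection{Recurrent subjects}

Consider any scripted design with $T=\infty$, for example with geometric $F$. Every subject still faces finitely many rounds. Call a path \emph{recurrent} if it contains both $t$ and $s$ infinitely often. For a set $A$ of paths, let $\tau_A$ be the effect given $\mathbf D\in A$.

\begin{theorem}[Characterization of identified groups]\label{thm:recurrent}
Fix a scripted design with $T=\infty$ and a nonempty Borel set $A\subseteq\K^{\mathbb N}$.
\begin{enumerate}
\item[(i)] If every path in $A$ is recurrent, the distributions of $Y_t$ and of $Y_s$ given $\mathbf D\in A$ are identified, and so is $\tau_A$.
\item[(ii)] If $K\ge3$ and some path in $A$ is not recurrent, then $\tau_A$ is not identified.
\end{enumerate}
\end{theorem}

Selection cannot persist in the following sense. The mean of $Y_t$ given the first $k$ choices is a bounded martingale, so late choices carry almost no news about it. The experiment reveals this martingale whenever the subject chooses $t$. On a recurrent path it reveals the limit, and likewise for $s$. Because the set $A$ is arbitrary, part~(i) also identifies how the effect varies with choice behavior.

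If choices depend only on the current assignment, the recurrent subjects under an alternating script are those who accept both $t$ and $s$. Recurrence thus extends the notion of a complier to arbitrary behavior.

\subsection{Exact precision with a finite horizon}

Now let $T<\infty$, and suppose that $t$ or $s$ is chosen with positive probability. Take a history $x$ ending in $t$ or $s$. Divide $[x]$ according to the subject's next choice in $\{t,s\}$. It is the same arm, or the other arm (the event $S_x$, a switch), or there is no such choice by round $T$ (the event $L_x$, an exit). Put
\[
G_x=S_x\cup L_x,\qquad \eta(x)=P(L_x\mid G_x),\qquad
\eta^*=\min_{x:\,P(G_x)>0}\eta(x).
\]
These probabilities are identified from choices alone.

\begin{theorem}[Exact precision for every choice process]\label{thm:finite}
Fix a scripted design with $T<\infty$ and a law of $R$.
\begin{enumerate}
\item[(i)] For any outcome distribution and any $x$ with $P(G_x)>0$, the width of $\tau_{G_x}$ is at most $\eta(x)$.
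\item[(ii)] There are two observationally equivalent populations with this law of $R$ such that $\E[Y_t-Y_s\mid R]$ equals $\eta^*/2$ in one and $-\eta^*/2$ in the other.
\end{enumerate}
Consequently, the smallest width over all groups, in the worst case over outcome distributions, is exactly $\eta^*$.
\end{theorem}

Part~(i) subtracts the subjects who repeat their choice, much as the binary LATE argument subtracts always-takers. Part~(ii) shows that no other weighting of subjects can guarantee more.

With two arms nobody exits before round $T$. Two rounds then identify the effect for those who switch, without monotonicity. With three or more arms, $\eta^*>0$ whenever every path has positive probability. Exit to a third arm is therefore exactly what prevents guaranteed point identification.

\section{Optimality among all designs}\label{sec:optimal}

\subsection{The minimax width}

A design could use other arms, randomize adaptively, or stop according to the choices it sees. We now compare alternation with all such designs. Fix $1\le J\le T$ and $0<\pi<1$, with $\pi\ge1/2$ if $J=1$. Let $\mathcal P(\pi,J)$ consist of the populations with
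\[
P(N^t\ge J)\ge\pi\qquad\text{and}\qquad P(N^s\ge J)\ge\pi .
\]
This is an observable relevance condition, and it excludes no response rule. Let $h=h(\pi,J)$ be the unique root in $(0,1]$ of
\begin{equation}\label{eq:h}
(1-h)^{J-1}(1-h/2)=\pi.
\end{equation}
For $J\ge2$ we have $1-\pi^{1/J}\le h\le1-\pi^{1/(J-1)}$, so $Jh\to\log(1/\pi)$ as $J\to\infty$.

\begin{theorem}[Alternation is minimax]\label{thm:minimax}
Let $K\ge3$.
\begin{enumerate}
\item[(i)] Under the alternating design, every population in $\mathcal P(\pi,J)$ has a group $\{N^a\ge j\}$, with $a\in\{t,s\}$ and $0\le j<J$, whose effect has width at most $h$. This group has probability at least $\pi$ and can be selected from the distribution of observed choices.
\item[(ii)] There are two populations in $\mathcal P(\pi,J)$, with the same law of $R$, that are observationally equivalent under every design, of any length. In the first, $Y_t\ge Y_s$ for all subjects and $\tau_g=h/2$ for every group. In the second, $Y_t\le Y_s$ for all subjects and $\tau_g=-h/2$ for every group.
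\end{enumerate}
Consequently,
\[
\inf_{\text{designs}}\ \sup_{\mathcal P(\pi,J)}\ \inf_{\text{groups }g}\ \operatorname{width}(\tau_g)=h(\pi,J).
\]
\end{theorem}

The subjects in part~(ii) comply until they find a third arm attractive, and then stay there. In each round they satisfy one-sided noncompliance with that arm as the control. A single change of mind, whose timing can depend on the assignment, is thus as damaging as arbitrary behavior. Table~\ref{tab:h} reports some values of $h$.

\begin{table}[t]
\centering
\caption{The minimax width $h(\pi,J)$.}\label{tab:h}
\begin{tabular}{lccccc}
\toprule
&$J=1$&$J=2$&$J=3$&$J=5$&$J=10$\\
\midrule
$\pi=0.5$&1.000&0.382&0.245&0.143&0.070\\
$\pi=0.8$&0.400&0.140&0.086&0.048&0.023\\
\bottomrule
\end{tabular}

\smallskip
{\footnotesize\emph{Notes:} A share $\pi$ accepts at least $J$ assignments. Without data, the width is 2.}
\end{table}

\begin{remark}[Sharpness of Theorem~\ref{thm:design}]\label{rem:sharp}
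For $K\ge3$, the same populations show that the factor $1/2$ in \eqref{eq:bias} cannot be lowered by any other estimand or group. They also show that the term $\rho$ in Remark~\ref{rem:back} is unavoidable for $\rho\le1/2$. Appendix~\ref{app:optimal} verifies both claims.
\end{remark}

\subsection{A common group for all arms}

To rank the arms or measure interactions, one needs all $K$ means for the same group. One may also worry that being reassigned affects outcomes. The next result addresses both issues.

If round $k$ is final, let the potential outcomes be $Y_d(z_1,\ldots,z_{k-1})\in[0,1]$. They may depend arbitrarily on the earlier assignments. Only the last assignment is excluded, as in a conventional RCT. Draw $F$ and the assignment sequence independently of each other and of the subject, with full support on $\{1,\ldots,T\}$ and $\K^T$.

\begin{theorem}[All arms, with carryover]\label{thm:all}
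Suppose every sequence in $\K^T$ is accepted in full with probability at least $\pi>0$. Then there is a sequence $z$ of length less than $T$, determined by observed compliance rates, with the following property. The event $A_z$ of accepting all of $z$ has probability at least $\pi$, and for every $d\in\K$ the identified set of $\E[Y_d(z)\mid A_z]$ has width at most $1-\pi^{1/T}$.
\end{theorem}

Every margin-specific effect for $A_z$ then has width at most $2(1-\pi^{1/T})$, whatever the number of arms. The populations of Theorem~\ref{thm:minimax}(ii) with $J=T$ satisfy the hypothesis, so this is within a factor of two of the best possible guarantee when $K\ge3$. Finding $z$ takes $KT$ compliance rates and no outcomes.

\section{Choice-theoretic foundations and feasibility}\label{sec:choice}

\subsection{Fixed preferences}

In the model of \citet{kaji}, a subject knows her benefit $B_d$ from each arm and her cost $C_{zd}$ of taking $d$ when assigned $z$. The cost is zero if $d=z$ and positive otherwise. Suppose these are fixed and she maximizes her expected payoff. Draw assignments independently across rounds from a distribution with full support, and make each round final with probability $p\in(0,1)$. Neither draw depends on her choices. We consider three arrangements.
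\begin{enumerate}
\item[(a)] She pays the deviation cost only for her final choice.
\item[(b)] She pays it in every round in which she deviates.
\item[(c)] Her choices are costless, nonbinding declarations. After round $F$ she takes any arm $d$ and pays $C_{Z_Fd}$. She receives an additive reward $\varepsilon>0$ if $d=D_F$.
\end{enumerate}
Let $r(z)$ maximize $B_d-C_{zd}$ over $d$ under (a) and (c), and $pB_d-C_{zd}$ under (b). Ties are broken by a rule that depends only on the subject and $z$.

\begin{proposition}[Two rounds suffice]\label{prop:choice}
Under each arrangement, the subject chooses $D_k=r(Z_k)$ in every round and receives $D_F$. For all $z,z'$ with $P(r(z)=t,\ r(z')=s)>0$,
\begin{align*}
\E[Y_t-Y_s\mid r(z)=t,\ r(z')=s]
&=\E[Y\mid F=2,\ (Z_1,D_1,Z_2,D_2)=(z',s,z,t)]\\
&\quad-\E[Y\mid F=2,\ (Z_1,D_1,Z_2,D_2)=(z,t,z',s)].
\end{align*}
\end{proposition}

The shares of these groups are observed as well. Under (a) and (c), $r$ is the compliance function of the conventional RCT. Its intent-to-treat effect of $z$ against $z'$ is then the share-weighted sum of identified margin-specific effects, such as the sub-LATEs of \citet{kw}. Arrangement~(c) needs no control over any arm. It needs only that receipt can be verified, so it covers substitutes obtained outside the experiment.

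\subsection{Feasibility of reassignment}

The alternating design never overrules the subject's latest choice. In this it differs from the strategy method \citep{selten}, which holds her to a contingent plan made earlier. Nor must the administrator follow subjects into third arms. One who leaves is recorded as refusing from then on, and $U=W=0$ for her in those rounds.

The design does require that an accepted assignment can be changed before treatment starts. Online enrollment and waiting lists with uncertain start dates are natural candidates. It is unsuitable when accepting an arm already amounts to receiving it. Repeated reassignment may also tire subjects. Any resulting loss of compliance appears in $c$ and widens \eqref{eq:ci} without invalidating it. If the rounds may affect outcomes, Theorem~\ref{thm:all} is the relevant result.

\section{Conclusion}

Comparing two arms requires observing the same kind of subject in each. Monotonicity achieves this by assumption, and confinement achieves it by authority. Alternating the assignment and starting treatment at a random round achieves it by design, up to one unmatched acceptance per subject. The resulting error is bounded by observable quantities and vanishes for recurrent subjects, and no sequential design has a better worst-case guarantee.

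\appendix

\section{The per-protocol comparison}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
Let $N_d^a$ count the acceptances of arm $d$ under the script starting with $a$, so that $N^a=N^a_t+N^a_s$. Put $e^a=N^a_t-N^a_s$. Acceptances alternate between the two arms and begin with $a$. Hence $e^t\in\{0,1\}$ and $e^s\in\{-1,0\}$, and $e=(e^t+e^s)/2$ satisfies $|e|\le1/2$. For each $a$,
\[
N^a_t(2Y_t-1)-N^a_s(2Y_s-1)=N^a(Y_t-Y_s)+e^a(Y_t+Y_s-1).
\]
Averaging over the coin and the uniform final round gives
\[
\E[W\mid R,\mathbf Y]=\frac gT,\qquad
\E[U\mid R,\mathbf Y]=\frac{g\,(Y_t-Y_s)+e\,(Y_t+Y_s-1)}T .
\]
In particular $\E[g]=cT>0$. By the definition of $\tau_g$,
\[
\bigl|\E[U-\tau_gW]\bigr|=\frac{|\E[e\,(Y_t+Y_s-1)]|}T\le\frac1{2T}.
\]
Dividing by $c$ proves \eqref{eq:bias}.

Since $|\tau_g|\le1$, the variable $U-\tau_gW$ lies in $[-1-\tau_g,\,1-\tau_g]$ whether $W=1$ or $W=0$. By Hoeffding's inequality, $\bar U-\tau_g\bar W$ differs from its mean by more than $u$ with probability at most $2\exp(-nu^2/2)$. Take $u=\sqrt{2\log(2/\alpha)/n}$. With probability at least $1-\alpha$ we have $|\bar U-\tau_g\bar W|\le1/(2T)+u$, which gives \eqref{eq:ci}.
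\end{proof}

\section{Recurrence and exit}

\begin{proof}[Proof of Theorem~\ref{thm:recurrent}]
For part~(i), let $C$ be a set of paths determined by the first $m$ choices. For $j\ge m$, let $V_j$ be the event that $t$ is chosen in some round $k\ge j$. Splitting by the first such round writes $\{\mathbf D\in C\}\cap V_j$ as a countable disjoint union of events $[x]$ with $x$ ending in $t$. By \eqref{eq:data}, $P(\mathbf D\in C,\ V_j,\ Y_t\in B)$ is identified.

As $j\to\infty$, $V_j$ decreases to the event $V$ that $t$ is chosen infinitely often. Thus $P(\mathbf D\in C,\ V,\ Y_t\in B)$ is identified. The sets $C\times B$ form a generating $\pi$-system that contains the whole space, so the finite measure $P((\mathbf D,Y_t)\in\cdot\,,\ V)$ is identified. The same holds for $s$. Restricting both measures to $A$ proves the claim.

For part~(ii), fix $o\notin\{t,s\}$ and suppose that $\tau_A$ is identified. Every path is generated by some response rule, namely one that ignores the assignments. For $d\in\{t,s\}$, call two paths \emph{$d$-equivalent} if they have the same initial segments ending in $d$.

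The set $A$ must be closed under both equivalences. Otherwise, take $d$-equivalent paths with one in $A$ and one outside it, and give each probability $1/2$. Set all potential outcomes to zero, except that $Y_d=1$ on one of the two paths. Moving this value to the other path leaves \eqref{eq:data} unchanged and changes $\tau_A$ by one.

By symmetry, suppose $A$ contains a path with finitely many entries $t$. Replace all entries after its last $t$ by $o$, or all entries if it has no $t$. The new path is $t$-equivalent to the old one. It therefore lies in $A$, and it has finitely many entries in $\{t,s\}$.

Replace the last of those entries by $o$. If that entry was $t$, the result is $s$-equivalent to its predecessor, and if it was $s$, the result is $t$-equivalent. After finitely many steps, $A$ contains a path with neither $t$ nor $s$. In a population concentrated on that path, $Y_t$ can be changed without affecting the data. This contradicts identification.
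\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $x$ end in $t$. The case of $s$ is symmetric. Split $[x]$ by the history up to the next choice in $\{t,s\}$. Then $[x]\setminus G_x$ is a disjoint union of events $[x']$ for longer histories ending in $t$, and $S_x$ is such a union for longer histories ending in $s$.

For part~(i), equation \eqref{eq:data} identifies the law of the path. It identifies $\E[Y_t\mathbf 1_{G_x}]$ by subtraction and $\E[Y_s\mathbf 1_{S_x}]$ by addition. The remaining term $\E[Y_s\mathbf 1_{L_x}]$ lies in $[0,P(L_x)]$. Dividing by $P(G_x)$ gives the bound.

For part~(ii), put $\delta=\eta^*$. If $\delta=0$, constant outcomes suffice, so let $\delta>0$. We define two functions of the path. On each event $L_x$ of positive probability, set
\[
(m_t,m_s)=
\begin{cases}
\bigl(\delta-\delta/\eta(x),\ -\delta/\eta(x)\bigr)&\text{if $x$ ends in $t$},\\[2pt]
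\bigl(\delta/\eta(x),\ \delta/\eta(x)-\delta\bigr)&\text{if $x$ ends in $s$}.
\end{cases}
\]
These events are disjoint, because $x$ is the path up to its last entry in $\{t,s\}$. Elsewhere set $(m_t,m_s)=(\delta,0)$. Then $m_t-m_s=\delta$ everywhere. Also $|m_t|,|m_s|\le1$, since $\delta\le\eta(x)\le1$.

We claim that $\E[m_d\mathbf 1_{[x]}]=0$ whenever $x$ ends in $d\in\{t,s\}$. Use backward induction on the length of $x$, and let $x$ end in $t$. The induction hypothesis gives
\[
\E[m_t\mathbf 1_{[x]\setminus G_x}]=0,\qquad
\E[m_t\mathbf 1_{S_x}]=\E[(m_s+\delta)\mathbf 1_{S_x}]=\delta P(S_x).
\]
Both events are empty when $x$ has length $T$. If $P(G_x)=0$, the claim follows. Otherwise $P(L_x)>0$ and
\[
\E[m_t\mathbf 1_{L_x}]=\delta P(L_x)-\delta P(G_x)=-\delta P(S_x),
\]
so the three terms sum to zero. If $x$ ends in $s$, the corresponding terms for $m_s$ are $0$, $-\delta P(S_x)$, and $\delta P(S_x)$. This proves the claim.

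Given $R$ and $d\in\{t,s\}$, let $Y_d$ be Bernoulli with mean $(1+m_d)/2$ in the first population and $(1-m_d)/2$ in the second. Set the other potential outcomes to zero. By the claim, the observed outcome is Bernoulli with mean $1/2$ after every history ending in $t$ or $s$, in both populations. They are therefore observationally equivalent, and their conditional effects are $\pm\delta/2$.
\end{proof}

\section{Optimality}\label{app:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
\emph{Step 1 (upper bound).} Write $q^a_j=P(N^a\ge j)$. For $j\ge1$, sum \eqref{eq:data} over the histories that end with the $j$th acceptance under script $a$. This identifies $q_j^a$ and the distribution, on $\{N^a\ge j\}$, of the outcome under the $j$th accepted arm.

Consecutive accepted arms are $t$ and $s$ in some order. For the group $\{N^a\ge j\}$ with $1\le j<J$, one mean is therefore known, and the other is missing only the contribution of $\{N^a=j\}$. Its effect has width at most $1-q^a_{j+1}/q^a_j$. For the whole population, which is the case $j=0$, the first acceptances under the two scripts give width at most $(1-q^t_1)+(1-q^s_1)$.

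Suppose all these bounds exceed $h$. Then $q^a_1<1-h/2$ for some $a$, and
\[
q^a_J=q^a_1\prod_{j=1}^{J-1}\frac{q^a_{j+1}}{q^a_j}<(1-h/2)(1-h)^{J-1}=\pi .
\]
This contradicts membership in $\mathcal P(\pi,J)$. Select the group with the smallest bound. It contains $\{N^a\ge J\}$, which proves part~(i).

\emph{Step 2 (two populations).} Fix $o\notin\{t,s\}$. For $1\le j\le J$ and $a\in\{t,s\}$, type $(j,a)$ accepts every assignment before round $j$. In round $j$ she chooses $o$ if assigned $a$ and accepts otherwise. She chooses $o$ in all later rounds. Type $*$ accepts through round $J$ and chooses $o$ afterward. In the first population, $Y_t$ and $Y_s$ are Bernoulli with the following means.
\[
\begin{array}{cccc}
\toprule
\text{Type}&\text{Probability}&\text{Mean of }Y_t&\text{Mean of }Y_s\\
\midrule
(j,t)&\frac h2(1-h)^{j-1}&1&1-\frac h2\\[3pt]
(j,s)&\frac h2(1-h)^{j-1}&\frac h2&0\\[3pt]
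{*}&(1-h)^J&\frac12+\frac h4&\frac12-\frac h4\\
\bottomrule
\end{array}
\]
The probabilities sum to one. Generate both outcomes from one uniform variable, so that $Y_t\ge Y_s$, and set the other potential outcomes to zero. Every type has mean effect $h/2$. The second population replaces $(Y_t,Y_s)$ by $(1-Y_t,1-Y_s)$.

Any sequence of $J$ assignments is accepted in full by type $*$ and by at least one of $(J,t)$ and $(J,s)$. Two such types have total probability $(1-h)^{J-1}(1-h/2)=\pi$. Both populations thus belong to $\mathcal P(\pi,J)$.

\emph{Step 3 (observational equivalence).} Fix any design, assignments $z=(z_1,\ldots,z_k)$, and choices $x=(x_1,\ldots,x_k)$. By Assumption~\ref{as:random}, the probability of observing $z$, $x$, $F=k$, and $Y\in B$ is a factor determined by the design times
\begin{equation}\label{eq:factor}
P(R\text{ answers }z\text{ with }x,\ Y_{x_k}\in B).
\end{equation}
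If $x_k\notin\{t,s\}$, this is the same in both populations.

Let $x_k=t$. No type answers $z$ with $x$ unless $k\le J$ and $x=z$. In that case the types that do are $(k,s)$, the types $(j,a)$ with $j>k$, and $*$. Those other than $(k,s)$ have total probability $(1-h)^k$. The mean of $Y_t$ is $1/2+h/4$ for type $*$ and for each pair $(j,t),(j,s)$. Hence the expectation of $Y_t$ restricted to all the answering types is
\[
(1-h)^k\Bigl(\frac12+\frac h4\Bigr)+\frac h2(1-h)^{k-1}\cdot\frac h2
=\frac12(1-h)^{k-1}\Bigl(1-\frac h2\Bigr).
\]
This is half their probability. Among them $Y_t$ is Bernoulli with mean $1/2$, and so is $1-Y_t$. The same calculation applies to $1-Y_s$ when $x_k=s$, with $(k,t)$ in place of $(k,s)$. Thus \eqref{eq:factor} always agrees across the two populations, which proves part~(ii). The two parts together give the minimax identity.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:sharp}]
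Use the populations of Step~2 with $J=T\ge2$ and $h=T^{-1/2}$, defining $\pi$ by \eqref{eq:h}. Under alternation, $P(N^a\ge j)=(1-h)^{j-1}(1-h/2)$ for $1\le j\le T$. Summing over $j$ gives
\[
h\,cT=(1-h/2)\bigl(1-(1-h)^T\bigr)\longrightarrow1 .
\]
For any group, any function of the observable law misses its effect by at least $h/2$ in one of the two populations. The ratio of $h/2$ to $1/(2cT)$ tends to one.

For the second claim, let everyone accept in every round. Let the arm actually received after the final assignment follow the first-round behavior in Step~2, with $J=1$ and $h=2\rho$. The rate of backing out of $t$ or $s$ is $\rho$. Step~3 shows that the two populations are observationally equivalent under every design, while every group effect equals $\pm\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $q(z)=P(A_z)$. It is identified, equals one for the empty sequence, and is at least $\pi$ for every sequence of length at most $T$. For $k=1,\ldots,T$, choose $z_k$ to minimize $q(z_1,\ldots,z_{k-1},\cdot\,)$. The $T$ ratios $q(z_1,\ldots,z_k)/q(z_1,\ldots,z_{k-1})$ have product at least $\pi$, so one of them is at least $\pi^{1/T}$.

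For that $k$, put $z=(z_1,\ldots,z_{k-1})$. Minimality gives $q(z,d)/q(z)\ge\pi^{1/T}$ for every $d$. Subjects assigned $(z,d)$ with $F=k$ identify $\E[Y_d(z)\mathbf 1_{A_{(z,d)}}]$. The rest of $A_z$ contributes between $0$ and $q(z)-q(z,d)$. Dividing by $q(z)$ completes the proof.
\end{proof}

\section{Fixed preferences}

\begin{proof}[Proof of Proposition~\ref{prop:choice}]
Write $u_{zd}=B_d-C_{zd}$. Choices affect neither later assignments nor stopping. The expected payoff is therefore $\sum_{k\ge1}(1-p)^{k-1}\E[v(Z_k,D_k)]$, where $v(z,d)$ equals
\[
p\,u_{zd},\qquad pB_d-C_{zd},\qquad p\max\Bigl\{u_{zd}+\varepsilon,\ \max_{d'}u_{zd'}\Bigr\}
\]
under (a), (b), and (c), respectively. An optimal strategy maximizes each term separately. Under (c), the maximizers of $v(z,\cdot)$ are exactly those of $u_{z\cdot}$, and following such a declaration is strictly optimal. Hence $D_k=r(Z_k)$ and the subject receives $D_F$.

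Each conditioning event in the statement is the intersection of $\{r(z)=t,\ r(z')=s\}$ with an event of positive probability that is independent of the subject. On the first event $Y=Y_t$, and on the second $Y=Y_s$.
\end{proof}

\end{document}
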